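\documentclass[11pt]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\def\D{{\mathbb D}}
\def\F{{\mathcal F}}
\def\l{\lambda}
\def\k{\kappa}
\def\w{\omega}
\def\e{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{prop}{\sc Proposition}
\newtheorem{lem}{\sc Lemma}
\newtheorem{thm}{\sc Theorem}
\newtheorem{other}{\sc Theorem}
\renewcommand{\theother}{\Alph{other}}

\begin{document}
\title[Harmonic mappings with bounded Schwarzian norm]
{Admissible dilatations and order of harmonic mappings with bounded Schwarzian norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{30C55, 31A05}
\keywords{Harmonic mapping, Schwarzian derivative, affine and linear invariant family, order, hyperbolic derivative}

\begin{abstract}
Chuaqui, Hern\'andez and Mart\'{\i}n gave a formula for the order of the family of harmonic mappings with Schwarzian norm at most $\l$. It involves the largest hyperbolic norm $R_\l$ of a dilatation in the family, which they left undetermined for $\l<3/2$. We compute $R_\l$ for every $\l$ and identify the extremal mapping. We show that the formula for the order fails for all $0<\l<3/2$, find exactly when it holds under a prescribed bound on the hyperbolic norm, and prove that the order exceeds $1$ by a quantity comparable to $\sqrt\l$. We also show that the best constant in the Nehari criterion for harmonic mappings is at least $1/11$ and is smaller than the conjectured value $3/2$.
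\end{abstract}
\maketitle

\section*{Introduction}

This paper is concerned with two extremal problems for harmonic mappings of the unit disk $\D$ with bounded Schwarzian norm: how fast the dilatation can vary, and how large the second coefficient can be. Their link was discovered by Chuaqui, Hern\'andez and Mart\'{\i}n \cite{CHM}, who settled both when the bound is at least $3/2$. Our interest is in the remaining range. There we solve the first problem completely, and the solution shows that the answer proposed in \cite{CHM} for the second has to be corrected.

For a locally univalent analytic function $h$ in $\D$, write $Sh=(h''/h')'-\frac12(h''/h')^2$ and $\|Sh\|=\sup_{\D}(1-|z|^2)^2|Sh(z)|$. The starting point of the subject is a result of Pommerenke \cite{Pom}.

\begin{other}\label{thm-A}
If $h(z)=z+a_2z^2+\cdots$ is locally univalent in $\D$ and $\|Sh\|\le\l$, then $|a_2|\le\sqrt{1+\l/2}$. The bound is sharp.
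\end{other}

Let $f=h+\overline g$ be a sense-preserving harmonic mapping in $\D$, so that $h'\ne0$ and the dilatation $\w=g'/h'$ maps $\D$ into $\D$. We say that $f$ is \emph{normalized} if $h(z)=z+a_2z^2+\cdots$ and $g(0)=0$. Let $S_f$ be the Schwarzian derivative of Hern\'andez and Mart\'{\i}n \cite{HM1}, recalled in Section~\ref{sec-S}, and let $\F_\l$ be the family of normalized mappings with $\|S_f\|\le\l$. It is affine and linear invariant in the sense of Sheil-Small \cite{SS}. For such a family $\F$ we put $\F^0=\{f\in\F\colon \w(0)=0\}$ and
\[
\alpha(\F)=\sup_{\F}|a_2|\,,\qquad \alpha_0(\F)=\sup_{\F^0}|a_2|\,.
\]
The first number is the \emph{order} of $\F$. The hyperbolic derivative and the hyperbolic norm of $\w$ are
\[
\w^*(z)=\frac{(1-|z|^2)\,\w'(z)}{1-|\w(z)|^2}\,,\qquad \|\w^*\|=\sup_\D|\w^*|\le1\,.
\]
Let $R_\l$ be the supremum of $\|\w^*\|$ over $\F_\l$. The following is proved in \cite{CHM}.

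\begin{other}\label{thm-B}
For every $\l\ge0$,
\begin{equation}\label{eq-CHM}
\alpha_0(\F_\l)\le\sqrt{1+\frac\l2+\frac{R_\l^2}2}\,,\qquad
\alpha(\F_\l)\le\sqrt{1+\frac\l2+\frac{R_\l^2}2}+\frac{R_\l}2\,.
\end{equation}
Moreover, $R_\l=1$ if and only if $\l\ge3/2$, and in that case both bounds are equalities.
\end{other}

The main theorem of \cite{CHM} asserts that equality holds in \eqref{eq-CHM} for every $\l$. For $0<\l<3/2$ the value of $R_\l$ is left open there, with the estimates $\sqrt{2\l/3}<R_\l<1$. Later, Hern\'andez and Mart\'{\i}n \cite{HM2} showed by compactness that $R_\l\to0$ as $\l\to0$, and pointed out the lack of an explicit upper bound. Our main result gives the exact value.

\begin{thm}\label{thm-main}
For $0<\l<3/2$,
\begin{equation}\label{eq-R}
R_\l^2=\frac{\sqrt{2\l}\,(9+2\l)^{3/2}-\l\,(27+4\l)}{3\,(6+\l)}\,.
\end{equation}
The only mapping in $\F_\l^0$ with $\w'(0)=R_\l$ is $f(z)=z+\frac12R_\l\,\overline z^{\,2}$.
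\end{thm}

In particular, $R_\l\sim(9\l/2)^{1/4}$ as $\l\to0$. To see when the formula for the order is valid, we treat the hyperbolic norm as an independent parameter. For $\l\ge0$ and $0\le R\le1$, consider the affine and linear invariant family
\[
\F_{\l,R}=\{f\in\F_\l\colon\|\w^*\|\le R\}\,.
\]

\begin{thm}\label{thm-two}
Let $B=\sqrt{1+\l/2+R^2/2}$. Then $\alpha_0(\F_{\l,R})\le B$ and $\alpha(\F_{\l,R})\le B+R/2$. Both are equalities if
\begin{equation}\label{eq-cond}
2\l^2\ge R^4\,(4+2R^2-\l)\,,
\end{equation}
and both are strict otherwise.
\end{thm}

The case $R=0$ is Theorem~\ref{thm-A}. For $R=1$, condition \eqref{eq-cond} reads $\l\ge3/2$, and we recover the equalities in Theorem~\ref{thm-B}. For $0<\l<3/2$, however, the pair $(\l,R_\l)$ never satisfies \eqref{eq-cond}.

\begin{thm}\label{thm-order}
If $0<\l<3/2$, then both inequalities in \eqref{eq-CHM} are strict. Furthermore,
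\begin{gather*}
\sqrt{1+\frac{5\l}6}+\sqrt{\frac\l6}\le\alpha(\F_\l)\le1+\sqrt{2\l}\,,\\
\sqrt{1+\frac{5\l}6}\le\alpha_0(\F_\l)\le\sqrt{1+\frac{9\l}2}\,.
\end{gather*}
\end{thm}

Thus $\alpha(\F_\l)-1$ is comparable to $\l^{1/2}$, while the formula in \cite{CHM} would make it comparable to $\l^{1/4}$. The gap in the argument of \cite{CHM} is located in Section~\ref{ssec-two}. We have not determined the exact value of $\alpha(\F_\l)$ for $0<\l<3/2$.

Finally, let $\sigma_H$ be the supremum of those $\l$ for which all mappings in $\F_\l$ are univalent. It was shown in \cite{HM2} that $\sigma_H>0$. Efraimidis and Hern\'andez \cite{EH} proved that $\sigma_H\le3/2$, conjectured equality, and asked for an explicit lower bound.

\begin{thm}\label{thm-univ}
We have $1/11\le\sigma_H<3/2$.
\end{thm}

\section{Schwarzian derivative}\label{sec-S}

Let $J_f=|h'|^2(1-|\w|^2)$ be the Jacobian of $f$. Following \cite{HM1}, we define $S_f=(\log J_f)_{zz}-\frac12(\log J_f)_z^2$, that is,
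\begin{equation}\label{eq-S}
S_f=Sh+\frac{\overline\w}{1-|\w|^2}\left(\frac{h''}{h'}\,\w'-\w''\right)-\frac32\left(\frac{\overline\w\,\w'}{1-|\w|^2}\right)^2.
\end{equation}
This operator is unchanged when $f$ is followed by an affine map, and $S_{f\circ\phi}=(S_f\circ\phi)(\phi')^2+S\phi$ for conformal $\phi$. We write
\[
\Sigma_f(z)=(1-|z|^2)^2S_f(z)\,,\qquad \|S_f\|=\sup_\D|\Sigma_f|\,.
\]

The function $u=J_f^{-1/2}$ satisfies the linear equation
\begin{equation}\label{eq-u}
2u_{zz}+S_f\,u=0\,.
\end{equation}
We will exploit the fact that $u$ is a sum of squared moduli of analytic functions. Throughout, $[F]_n$ is the $n$-th Taylor coefficient of $F$, and $\av{\,\cdot\,}$ is the mean value over a circle $|z|^2=t$.

\begin{lem}\label{lem-series}
Let $f$ be normalized, with $\w(0)=0$. Let $y=(h')^{-1/2}$, $y(0)=1$, and put
\[
\mu_k=4^{-k}\binom{2k}k\,,\qquad u_n=\sum_{k=0}^n\mu_k\,\bigl|[y\w^k]_n\bigr|^2.
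\]
Then, for $0<t<1$,
\[
\av u=\sum_{n\ge0}u_nt^n\,,\qquad \av{-z^2S_f\,u}=2\sum_{n\ge2}n(n-1)\,u_nt^n\,.
\]
\end{lem}

\begin{proof}
By the binomial theorem, $u=\sum_k\mu_k|y\w^k|^2$. Since $|\w(z)|\le|z|$, the series can be differentiated term by term. Now use \eqref{eq-u} and Parseval's formula.
\end{proof}

\section{Affine and Linear Invariant Families}

For $\w(0)=0$ we write $\w(z)=c_1z+c_2z^2+\cdots$. The families $\F_{\l,R}$ are preserved by rotations of the variable and by multiplication of $g$ by unimodular constants. The analytic parts of the members of $\F=\F_{\l,R}$ are the functions $h+\e g$ with $h+\overline g\in\F^0$ and $|\e|<1$. Hence
\begin{equation}\label{eq-alpha}
\alpha(\F)=\sup_{\F^0}\left(|a_2|+\tfrac12|c_1|\right).
\end{equation}
We will use the operator studied in \cite{AHS},
\[
A_f(z)=\tfrac12(1-|z|^2)(\log J_f)_z-\overline z\,.
\]
Given $f\in\F$ and $\zeta\in\D$, compose $f$ with $(z+\zeta)/(1+\overline\zeta z)$ and normalize by an affine map so as to land in $\F^0$. The new mapping has $a_2=A_f(\zeta)$ and $|c_1|=|\w^*(\zeta)|$. Therefore
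\[
\alpha_0(\F)=\sup_{f\in\F}\,\sup_\D|A_f|\,,\qquad R_\l=\sup_{\F_\l^0}|c_1|\,.
\]

Since $(1-|z|^2)^2(\log J_f)_{z\overline z}=-|\w^*|^2$, differentiation along the real diameter gives
\begin{equation}\label{eq-riccati}
(1-\xi^2)\,\frac{dA_f}{d\xi}=A_f^2+\tfrac12\Sigma_f-1-\tfrac12|\w^*|^2\,,\qquad -1<\xi<1\,.
\end{equation}
This is a differential form of the Marty relation used in \cite{CHM}. The next lemma is essentially contained in that paper; we include a short proof.

\begin{lem}\label{lem-compact}
If $f\in\F_{\l,R}$, then $|A_f|\le B$ in $\D$. The family $\F_{\l,R}^0$ is compact.
\end{lem}

\begin{proof}
Where $A_f\neq0$, the field $(1-|z|^2)\overline{A_f}/|A_f|$ has hyperbolic length one and points along the gradient of $(1-|z|^2)^2J_f$. Move any such point to the origin and rotate so that $A_f(0)>0$. Then \eqref{eq-riccati} shows that the derivative of $|A_f|$ along the field is at least $|A_f|^2-B^2$. If $|A_f|>B$ somewhere, $|A_f|$ would become infinite along a trajectory of finite hyperbolic length, which is impossible.

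In $\F_{\l,R}^0$ we also have $|\w(z)|\le|z|$, so the functions $h''/h'$ are locally uniformly bounded. Compactness follows from Montel's theorem.
\end{proof}

\section{Admissible Dilatations}

Every $r\in(0,1)$ corresponds to a unique $x\in(0,1)$ through
\[
r^2=\frac{x(3-x)}{1+x}\,,\qquad\text{or}\qquad 1-r^2=\frac{(1-x)^2}{1+x}\,.
\]
We put
\begin{equation}\label{eq-param}
t=\frac{1+x}{3-x}\,,\qquad \k=\frac x{1-x}\,,\qquad \Lambda(r)=\frac{6x^2}{(1+x)(3-x)}\,.
\end{equation}
Then $r^2t=x$ and $\Lambda(r)=\frac32\k^2(1-t)^2/t$, and $\Lambda$ increases from $0$ to $3/2$. Solving the quadratic equation $\Lambda(r)=\l$ gives $x=(\l+\sqrt{4\l^2+18\l}\,)/(6+\l)$, and then $r^2$ equals the right-hand side of \eqref{eq-R}.

The mappings $f_r(z)=z+\frac12r\,\overline z^{\,2}$ were considered in \cite{CHM}. They have $\w=rz$ and $\|\w^*\|=r$, and \eqref{eq-S} gives
\[
\|S_{f_r}\|=\frac32\,r^4\max_{0\le\tau\le1}\frac{\tau(1-\tau)^2}{(1-r^2\tau)^2}\,.
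\]
(The factor $r^4$ appears as $r^2$ in \cite[\S5.1]{CHM}.) The only interior critical point is the root $\tau=t$ of $r^2\tau^2-(3-r^2)\tau+1=0$. Hence $\|S_{f_r}\|=\Lambda(r)$. We will show that every competitor has a Schwarzian at least as large somewhere on the same circle.

\begin{prop}\label{prop}
Let $f$ be normalized, with $\w(0)=0$ and $\w'(0)=\|\w^*\|=r\in(0,1)$. Then
\[
\max_{|z|^2=t}\Re\{-z^2S_f(z)\}\ge\tfrac32\k^2,
\]
with equality only for $f=f_r$. In particular, $\|S_f\|\ge\Lambda(r)$, with equality only for $f=f_r$.
\end{prop}

\section{Proof of the Main Theorem}

Let us first deduce Theorem~\ref{thm-main} from the proposition. Let $\Lambda(r)=\l$. Since $f_r\in\F_\l$, we have $R_\l\ge r$. By Lemma~\ref{lem-compact} there is $f\in\F_\l^0$ with $\w'(0)=\|\w^*\|=R_\l$. For $0<s<1$, the mapping $f(sz)/s$ belongs to $\F_\l^0$ and satisfies the hypotheses of the proposition with $sR_\l$ in place of $r$. Thus $\Lambda(sR_\l)\le\l$, and letting $s\to1$ we get $R_\l=r$. The case of equality in the proposition now gives $f=f_r$.

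It remains to prove Proposition~\ref{prop}. Let $\Delta$ be the disk $|z|^2<t$ and $\Gamma$ its boundary, on which all mean values in this section are taken. As $|\w^*|$ is largest at the origin, $\w''(0)=0$. So
\[
\w(z)=rz\,\psi(z)\,,\qquad\psi(z)=1+\psi_2z^2+\psi_3z^3+\cdots.
\]
For $\k\le3$ we argue with coefficients, and for $\k>3$ with a comparison function.

\subsection{The case $\k\le3$}\label{ssec-small}
The numbers $p_k=\sqrt{1-x}\,\mu_kx^k$ add up to $1$. Differentiating the series of $(1-x)^{-1/2}$, we find that the sums $\sum_kp_k\,k(k-1)\cdots(k-i+1)$ for $i=1,2,3,4$ are
\begin{equation}\label{eq-moments}
\tfrac12\k\,,\qquad\tfrac34\k^2,\qquad\tfrac{15}8\k^3,\qquad\tfrac{105}{16}\k^4.
\end{equation}
Lemma~\ref{lem-series}, with $n=k+j$, gives
\begin{equation}\label{eq-E}
\av{\left(-z^2S_f-\tfrac32\k^2\right)u}=\frac2{\sqrt{1-x}}\sum_{j\ge0}E_j\,t^j,
\end{equation}
where
\[
E_j=\sum_{k\ge0}p_k\left((k+j)(k+j-1)-\tfrac34\k^2\right)\bigl|[y\psi^k]_j\bigr|^2.
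\]
It suffices to show that every $E_j\ge0$, and that they all vanish only if $y\equiv\psi\equiv1$.

For $j\ge4$, the factor in parentheses is at least $12-27/4>0$. For $j\le3$, write $y_j=[y]_j$. Then $[y\psi^k]_j=y_j+k\beta_j$, where $\beta_0=\beta_1=0$, $\beta_2=\psi_2$ and $\beta_3=\psi_3+y_1\psi_2$. By \eqref{eq-moments},
\[
E_j=Q_0|y_j|^2+2Q_1\Re\{y_j\overline{\beta_j}\}+Q_2|\beta_j|^2,
\]
with
\begin{align*}
Q_0&=j(j-1+\k)\,,\\
Q_1&=\tfrac\k2\left(3\k^2+3(j+1)\k+j(j+1)\right),\\
Q_2&=\tfrac\k4\left(24\k^3+(36+15j)\k^2+3(j+1)(j+4)\k+2j(j+1)\right).
\end{align*}
Hence $E_0=0$ and $E_1=\k|y_1|^2$. Moreover,
\[
Q_0Q_2-Q_1^2=
\begin{cases}
\frac34\k(\k+1)^2\,(8+16\k+4\k^2-3\k^3)\,,&j=2\,,\\[3pt]
\frac94\k(\k+2)\,(8+20\k+15\k^2+2\k^3-\k^4)\,,&j=3\,.
\end{cases}
\]
The last factors, divided by $\k^3$ and $\k^4$ respectively, are decreasing in $\k$ and positive at $\k=3$. So both forms are positive definite for $\k\le3$. If all $E_j$ vanish, then $y$ and $y\psi$ are constant, and $f=f_r$. This proves the proposition for $\k\le3$.

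Note also that if $\psi\equiv1$, then $E_j=j(j-1+\k)|y_j|^2$ for all $j$, whatever the value of $\k$.

\subsection{A lemma}
The second case rests on an elementary inequality. We use the notation $X_\pm=\max\{\pm X,0\}$.

\begin{lem}\label{lem-P}
If $N\ge4$, $a\ge-5/2$ and $-N/2\le d\le1/2$, then the quantity
\[
P=\left(\tfrac32N-2+2d+\tfrac23a\right)a^2+(6N-4+d)\,ad+7Nd^2-(2N+a)(a+d+N-2)_-^2
\]
is non-negative.
\end{lem}

\begin{proof}
Suppose first that $a\ge0$, so that the last term vanishes. The case $d\ge0$ is clear. If $d=-\delta<0$, the cubic terms satisfy
\[
\tfrac23a^3-2a^2\delta+a\delta^2=\tfrac23a\left(a-\tfrac32\delta\right)^2-\tfrac12a\delta^2\ge-\tfrac14Na\delta\,.
\]
Thus $P\ge(\frac32N-2)a^2-(\frac{25}4N-4)a\delta+7N\delta^2$. This form is positive because
\[
28N\left(\tfrac32N-2\right)-\left(\tfrac{25}4N-4\right)^2=\tfrac{47}{16}N^2-6N-16>0\,.
\]

Now let $a=-s$ with $0<s\le5/2$, and put $\tau=(s-2-d)_+$. The last term of $P$ is at least $-2N\tau^2$. After this replacement the expression is affine in $N$, with slope $\frac32(s-2d)^2+d^2-2\tau^2$. The slope is non-negative since $\tau\le\frac12|s-2d|$. Taking $N=4$ we obtain
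\begin{align*}
P&\ge\left(4-\tfrac23s\right)s^2-2s(10-s)\,d+(28-s)\,d^2-8\tau^2\\
&=\frac{s^2(36-8s-s^2)}{3(28-s)}+(28-s)(d-d_0)^2-8\tau^2,
\end{align*}
where $d_0=s(10-s)/(28-s)$. The first term is positive. Since $d_0\ge s/5\ge s-2$, we have $\tau\le|d-d_0|$, and so $P\ge0$.
\end{proof}

\subsection{The comparison function}
From now on $\k>3$, that is, $x>3/4$. We use the coordinates $z=e^{\xi+i\theta}$ and set
\begin{gather*}
K=\frac{|\w|^2}{1-|\w|^2}\,,\qquad m=\frac{|z\w'|^2}{(1-|\w|^2)^2}\,,\qquad d=K-\k\,,\\
N=\k+1\,,\qquad m_0=\k(\k+1)\,,\qquad C_0=1+3\k^2=(\k-1)^2+2m_0\,.
\end{gather*}
For $f_r$ we would have $K=\k$ and $m=m_0$ on $\Gamma$. In general, we claim that on $\Gamma$
\begin{equation}\label{eq-bounds}
\frac\k2-\frac14\le K\le\k+\frac12\,,\qquad m<\k^2+2\k+\frac14<N^2.
\end{equation}
Indeed, Schwarz's lemma gives $K\le t/(1-t)=\k+\frac12$, and $\|\w^*\|=r$ gives
\[
m\le\frac{r^2t}{(1-t)^2}=\k^2+2\k+\frac\k{4(\k+1)}\,.
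\]
Next, $\w_1=r\psi$ is a self-map of $\D$ with $\w_1(0)=r$ and $\w_1'(0)=0$, so $|\w_1-r|\le|z|^2|1-r\w_1|$. Since $r>r^2>t$ for $x>3/4$, we get $|\w_1|\ge(r-t)/(1-rt)>0$ in $\overline\Delta$. Hence
\[
1-|\w_1|^2\le\frac{(1-r^2)(1-t^2)}{(1-rt)^2}\le\frac{(1-r^2)(1+t)}{1-t}=\frac{2(1-x)}{1+x}\,.
\]
So $|\w|^2\ge(3x-1)/(3-x)$ on $\Gamma$, which is the lower bound for $K$ in \eqref{eq-bounds}.

We also record two consequences of the subharmonicity of $\log|\psi|$ and $\log|\w'|$:
\begin{equation}\label{eq-jensen}
\av{\log\frac K{1+K}}\ge\log\frac\k{1+\k}\,,\qquad
\av{\log\frac m{m_0}}\ge2\av{\log\frac{1+K}{1+\k}}.
\end{equation}
They say that the means of $\log|\w|^2$ and $\log|z\w'|^2$ are at least $\log x$.

Let $\mathcal X$ be the real Banach space of functions $q=a+ib$ that are continuous in $\overline\Delta$, analytic in $\Delta$, and vanish at $0$, with the supremum norm. For $0<\sigma\le1$, consider the boundary problem
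\begin{equation}\label{eq-bvp}
\frac2\sigma\,b_\theta-b^2+(a+K-1)_+^2+2m=C\quad\text{on }\Gamma\,,
\end{equation}
whose unknowns are $q\in\mathcal X\cap C^1(\overline\Delta)$ and the real constant $C$. For any such $q$, the means of $\Re q$, $\Re q^2$ and $\Re q^3$ vanish. Together with Parseval's formula, this gives
\begin{equation}\label{eq-means}
\av a=\av{a^2-b^2}=0\,,\qquad\av{a(a^2-b^2)}=\tfrac23\av{a^3},\qquad\av{ab_\theta}\ge\av{a^2}.
\end{equation}

\begin{lem}\label{lem-apriori}
Suppose that $(q,C)$ solves \eqref{eq-bvp} and that $a\ge-5/2$. Then $C\ge C_0$, with equality only if $K\equiv\k$ on $\Gamma$. Moreover, $a>-5/2$ in $\overline\Delta$.
\end{lem}

\begin{proof}
Multiply \eqref{eq-bvp} by the positive weight $W=1+a/(2N)$, which has mean $1$, and average. We have
\[
(a+K-1)_+^2-a^2+2m-C_0=2a(K-1)+d(2\k-2+d)+2(m-m_0)-(a+K-1)_-^2.
\]
Therefore \eqref{eq-means} yields
\begin{equation}\label{eq-C}
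\begin{split}
C-C_0\ge{}&\av{\frac{Ka^2}N+\frac{a^3}{3N}+2ad+\frac{ad(2\k-2+d)}{2N}-W(a+K-1)_-^2}\\
&+\av{d(2\k-2+d)+2W(m-m_0)}.
\end{split}
\end{equation}

We estimate the second mean. The inequality $X-1-\log X\ge(X-1)^2/(2\max\{1,X\})$, with $X=m/m_0$, and the bounds $m,m_0<N^2$ show that
\begin{align*}
2W(m-m_0)&\ge2m_0\log\frac m{m_0}+\frac{(m-m_0)^2}{N^2}+\frac{a(m-m_0)}N\\
&\ge2m_0\log\frac m{m_0}-\frac{a^2}4\,.
\end{align*}
By \eqref{eq-jensen}, the second mean in \eqref{eq-C} is then at least $\av{G(K)-a^2/4}$, where
\[
G(K)=d(2\k-2+d)+4m_0\log\frac{1+K}{1+\k}-(6\k-2)\,m_0\log\frac{K(1+\k)}{\k(1+K)}\,.
\]
Here $G(\k)=0$, and a computation gives $G'(K)=2(K-\k)\,\phi(K)$ with
\[
\phi(K)=1+\frac{\k-1}{K+1}+\frac{(3\k-1)(\k+1)}{K(K+1)}\,.
\]
The function $\phi$ is convex and decreasing, and $d\le1/2$. By Jensen's inequality,
\[
G(K)=d^2\int_0^12\tau\,\phi(\k+\tau d)\,d\tau\ge d^2\phi\left(\k+\tfrac23d\right)\ge d^2\phi\left(\k+\tfrac13\right).
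\]
The number $\phi(\k+\frac13)$ increases with $\k$ and equals $239/65>7/2$ at $\k=3$. Substituting in \eqref{eq-C} and using $K=N-1+d$, we arrive at
\[
C-C_0\ge\frac{\av P}{2N}+\left(\frac{239}{65}-\frac72\right)\av{d^2},
\]
with $P$ as in Lemma~\ref{lem-P}. That lemma applies by \eqref{eq-bounds}, and the first assertion follows.

If the second assertion failed, we would have $a(z_1)=-5/2$ for some $z_1\in\Gamma$. Harnack's inequality gives $a(\rho z_1)+\frac52\ge\frac52(1-\rho)/(1+\rho)$ for $0<\rho<1$. Hence $b_\theta(z_1)=a_\xi(z_1)\le-5/4$. Evaluating \eqref{eq-bvp} at $z_1$ and using \eqref{eq-bounds}, we get
\[
C<-\tfrac52+(\k-3)^2+2\k^2+4\k+\tfrac12=C_0-2(\k-3)\,,
\]
contrary to the first assertion.
\end{proof}

\begin{lem}\label{lem-exist}
For $\sigma=1$, problem \eqref{eq-bvp} has a solution with $a>-5/2$.
\end{lem}

\begin{proof}
Given $q\in\mathcal X$, let $\Phi=(a+K-1)_+^2-b^2+2m$ on $\Gamma$, let $\Phi_j$ be its Fourier coefficients, and define
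\[
\mathcal Tq(z)=-\sum_{j\ge1}\frac{\Phi_j}j\left(\frac z{\sqrt t}\right)^j.
\]
The norm of $\mathcal Tq$ in the Sobolev space $W^{1,2}(\Gamma)\subset C^{1/2}(\Gamma)$ is controlled by $\|\Phi\|_2$. So $\mathcal T\colon\mathcal X\to\mathcal X$ is continuous and compact. If $q=\sigma\mathcal Tq$, then $\Phi$ is H\"older continuous, and so is its conjugate function by Privalov's theorem. Thus $q\in C^1(\overline\Delta)$, and $q$ solves \eqref{eq-bvp} with $C=\av\Phi$.

We claim that such solutions with $a\ge-5/2$ are bounded independently of $\sigma$. Below, $M$ denotes constants that depend only on $\k$. Since $a$ is bounded below, $|\Phi-(a^2-b^2)|\le M(1+|a|)$. Multiplying \eqref{eq-bvp} by $a$ and using \eqref{eq-means}, we find
\[
2\av{ab_\theta}+\tfrac23\av{|a|^3}\le M\av{1+a^2}.
\]
Hence $\av{ab_\theta}\le M$. This bounds $q$ in $W^{1/2,2}(\Gamma)\subset L^4(\Gamma)$, and so it bounds $\|\Phi\|_2$. Therefore $\|q\|_\infty<M_1$ for some $M_1$, as claimed.

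The set $\Omega=\{q\in\mathcal X\colon\|q\|_\infty<M_1,\ \min a>-5/2\}$ is a bounded open neighborhood of $0$. By the claim and Lemma~\ref{lem-apriori}, $q\ne\sigma\mathcal Tq$ for all $q\in\partial\Omega$ and $0<\sigma\le1$. The Leray--Schauder theorem (see \cite[Ch.~2]{Dei}) now provides a fixed point of $\mathcal T$ in $\Omega$.
\end{proof}

\subsection{The case $\k>3$}
Let $v=\log u$, so that $v_{\xi\xi}+v_{\theta\theta}=2m$. Since $z\partial_z=\frac12(\partial_\xi-i\partial_\theta)$, equation \eqref{eq-u} gives
\begin{equation}\label{eq-v}
1+2\Re\{-z^2S_f\}=-2v_{\theta\theta}-v_\theta^2+(v_\xi-1)^2+2m\,.
\end{equation}
Take $(q,C)$ from Lemma~\ref{lem-exist}, and define $\chi(z)=\Re\int_0^zq(\zeta)\,d\zeta/\zeta$. This function is harmonic in $\Delta$, of class $C^2$ in $\overline\Delta$, and satisfies $\chi_\xi=a$ and $\chi_\theta=-b$. Let $z_0$ be a point where $v-\chi$ attains its maximum over $\Gamma$. At $z_0$,
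\begin{equation}\label{eq-tang}
v_\theta=-b\,,\qquad -v_{\theta\theta}\ge b_\theta\,.
\end{equation}

To estimate the normal derivative we argue in the spirit of Jack's lemma \cite{Jack}. The quantity $-\frac12\log(1-|\w|^2)$ is a convex function of $\log|\w|$, with derivative $K$. Let $K_0=K(z_0)$ and
\[
H=-\log|h'|-\chi+K_0\log|\psi|\,.
\]
By convexity, for a suitable constant $c$ we have $v-\chi\ge H+K_0\xi+c$, with equality at $z_0$, where the gradients of both sides also agree. Therefore the maximum of $H$ over $\Gamma$ is attained at $z_0$. As $H$ is harmonic in $\Delta$, it follows that $H_\xi(z_0)\ge0$. That is, at $z_0$,
\begin{equation}\label{eq-normal}
v_\xi\ge a+K\,.
\end{equation}
By \eqref{eq-v}, \eqref{eq-tang}, \eqref{eq-normal} and Lemma~\ref{lem-apriori}, at this point
\[
1+2\Re\{-z^2S_f\}\ge2b_\theta-b^2+(a+K-1)_+^2+2m=C\ge1+3\k^2.
\]
This is the inequality in Proposition~\ref{prop}.

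If the maximum in the proposition equals $\frac32\k^2$, then $C=C_0$. So $K\equiv\k$, that is, $|\psi|\equiv1$ on $\Gamma$. Since $\psi(0)=1$, we get $\psi\equiv1$. Then \eqref{eq-E} and the last remark of Section~\ref{ssec-small} force $y\equiv1$, and $f=f_r$. The proofs of Proposition~\ref{prop} and Theorem~\ref{thm-main} are complete.

\section{The Order}

\subsection{Proof of Theorem~\ref{thm-two}}\label{ssec-two}
The upper bounds follow from Lemma~\ref{lem-compact} and \eqref{eq-alpha}. Observe that
\begin{equation}\label{eq-weak}
\text{condition \eqref{eq-cond} implies }\l\ge\tfrac32R^4,
\end{equation}
for if $\l<\frac32R^4$, then $2\l^2+\l R^4<6R^8\le R^4(4+2R^2)$.

Assume \eqref{eq-cond}. We use the mapping constructed in \cite{CHM}, which is given by
\[
\w=\frac{\ell^R-1}{\ell^R+1}\,,\qquad h'=\frac{\ell^{B-R/2}}{(1-z^2)(1-\w)}\,,\qquad\ell=\frac{1+z}{1-z}\,.
\]
It has $a_2=B$ and $c_1=R$, so we only need to show that it belongs to $\F_{\l,R}$. Write $\log\ell=\eta+i\gamma$ and $\tau=\tan R\gamma$. Then $(1-|z|^2)/|1-z^2|=\cos\gamma$ and $|\w^*|=R\cos\gamma/\cos R\gamma\le R$. The Jacobian is $e^{2B\eta}\cos(R\gamma)/|1-z^2|^2$, and the chain rule gives
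\[
(1-z^2)^2S_f=-\l-2iBR\tau+\tfrac32R^2\tau^2.
\]
Consequently,
\[
|\Sigma_f|^2=\left(\l^2+R^2(4+2R^2-\l)\,\tau^2+\tfrac94R^4\tau^4\right)\cos^4\gamma\,.
\]
Since $|\tau|\le R\,|\tan\gamma|$, conditions \eqref{eq-cond} and \eqref{eq-weak} show that the expression in parentheses is at most $\l^2(1+\tan^2\gamma)^2$. Hence $\|S_f\|\le\l$.

Conversely, suppose that one of the two bounds is an equality. By \eqref{eq-alpha} and compactness, there is $f\in\F_{\l,R}^0$ with $a_2=B$ and $c_1\ge0$. We may assume $R>0$, since \eqref{eq-cond} is trivial otherwise. On $[0,1)$, put
\[
\delta=B-\Re A_f\,,\qquad\Xi=\tfrac12(\l+\Re\Sigma_f)+\tfrac12(R^2-|\w^*|^2)\,.
\]
Both functions are non-negative, and $\delta(0)=0$. From $|A_f|\le B$ we get
\[
B^2-\Re\{A_f^2\}\le2\left(B^2-(\Re A_f)^2\right)\le4B\delta\,,
\]
so \eqref{eq-riccati} gives $(1-\xi^2)\,\delta'\le4B\delta-\Xi$. By Gronwall's inequality, $\delta\equiv\Xi\equiv0$. Thus $S_f(0)=-\l$ and $|\w^*|\equiv R$ on $[0,1)$.

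It follows that $c_1=R$. Also $c_2=0$, because $|\w^*|$ is largest at $0$, and expanding $|\w^*(\xi)|$ to second order gives $3\Re c_3=R(1-R^2)$. Since $Sh(0)=-\l$, we have $h''/h'=2B+(2+R^2)z+\cdots$. Now \eqref{eq-S} yields
\[
\Sigma_f=-\l+s_1z+2BR^2\,\overline z+s_2z^2+s_3|z|^2-\tfrac32R^4\,\overline z^{\,2}+O(|z|^3)
\]
for certain numbers $s_1$, $s_2$, $s_3$, where
\[
\Re s_3=R^2(2+R^2)-6R\Re c_3+2\l=3R^4+2\l\,.
\]
The inequality $|\Sigma_f|\le\l$ forces $\l>0$ and $s_1=-2BR^2$. The mean of $|\Sigma_f|^2$ over the circle of radius $\rho$ is then
\[
\l^2+\left(8B^2R^4-2\l(3R^4+2\l)\right)\rho^2+O(\rho^3)\,.
\]
The coefficient of $\rho^2$ cannot be positive, and this is exactly \eqref{eq-cond}. \qed

\smallskip
This explains what goes wrong in \cite{CHM} for $\l<3/2$. In Step~1 of the proof of Lemma~3 there, the derivative of $|\Sigma_f|^2$ along the imaginary axis is factored, and one factor is shown to be increasing. The argument also needs this factor to be non-negative at the origin. Its value there is $2\left(2\l^2-R^4(4+2R^2-\l)\right)$, which, as we will now see, is negative for $R=R_\l$.

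\subsection{Proof of Theorem~\ref{thm-order}}
By Theorem~\ref{thm-main} and \eqref{eq-param},
\[
\frac\l{R_\l^4}=\frac{6(1+x)}{(3-x)^3}<\frac32\,.
\]
By \eqref{eq-weak}, the pair $(\l,R_\l)$ violates \eqref{eq-cond}. As $\F_\l=\F_{\l,R_\l}$, both inequalities in \eqref{eq-CHM} are strict. On the other hand, $R=\sqrt{2\l/3}$ does satisfy \eqref{eq-cond}, and Theorem~\ref{thm-two} gives the two lower bounds.

For the upper bounds, write $\alpha=\alpha(\F_\l)$, so that $1\le\alpha\le2$. Let $f\in\F_\l^0$. In the notation of Lemma~\ref{lem-series}, $y=1-a_2z+\cdots$, so
\[
u_0=1\,,\qquad u_1=|a_2|^2+\tfrac12|c_1|^2,\qquad u_2\ge\tfrac12|c_2-a_2c_1|^2+\tfrac38|c_1|^4.
\]
By \eqref{eq-alpha} and $|c_1|\le1$, we have $u_1\le(\alpha-\frac12|c_1|)^2+\frac12|c_1|^2\le\alpha^2$. On the circle $|z|^2=1/4$ we have $|z^2S_f|\le4\l/9$, and Lemma~\ref{lem-series} gives
\[
\sum_{n\ge0}\left(n(n-1)-\frac{2\l}9\right)\frac{u_n}{4^n}\le0\,.
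\]
The terms with $n\ge3$ are non-negative, and so $u_2\le4\l(4+\alpha^2)/(9-\l)$. For $|\e|\le1$,
\[
S(h+\e g)(0)=S_f(0)+2\e(c_2-a_2c_1)-\tfrac32\e^2c_1^2\,.
\]
By the Cauchy--Schwarz inequality, its modulus is at most $\l+\sqrt{14u_2}$. The analytic parts of the mappings in $\F_\l$ form a linear invariant family, so the origin can be replaced by any point of $\D$. Letting $|\e|\to1$ if necessary, we conclude that for all $h+\overline g\in\F_\l$ and $|\e|\le1$,
\begin{equation}\label{eq-Sh}
\|S(h+\e g)\|\le\l+2D\,,\qquad D^2=\frac{14\l\,(4+\alpha^2)}{9-\l}\,.
\end{equation}

Theorem~\ref{thm-A} now gives $\alpha^2-1-\l/2\le D$. Write $\alpha=1+s$, with $0\le s\le1$, and suppose that $\l<s^2/2$. Then
\[
s^2(4+3s)\le\left(2s+\tfrac34s^2\right)^2<D^2<\frac{7s^2(5+2s+s^2)}{9-s^2/2}\,.
\]
This implies $1+13s-9s^2-\frac32s^3<0$, which is false on $[0,1]$. Hence $\alpha\le1+\sqrt{2\l}$.

Finally, take $f\in\F_\l^0$ with $a_2=\alpha_0(\F_\l)\ge1$. By \eqref{eq-alpha}, $|c_1|\le2(\alpha-1)\le2\sqrt{2\l}$. Since $\Re A_f$ has a maximum at the origin, \eqref{eq-riccati} gives
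\[
a_2^2\le1+\frac\l2+\frac{|c_1|^2}2\le1+\frac{9\l}2\,,
\]
as required. \qed

\section{Univalent Mappings}

\subsection{Proof of Theorem~\ref{thm-univ}}
For $\l=1/11$, Theorem~\ref{thm-order} gives $\alpha^2<2.1$. In \eqref{eq-Sh} we then have $D^2=(4+\alpha^2)/7<0.88$ and $\l+2D<2$. By Nehari's criterion \cite{N}, which states that $\|S\varphi\|\le2$ implies univalence, all the functions $h+\e g$ with $|\e|=1$ are univalent. We conclude as in \cite{HM2}. If $f(z_1)=f(z_2)$, then $|h(z_1)-h(z_2)|=|g(z_1)-g(z_2)|$, so one of these functions takes the same value at $z_1$ and $z_2$, and $z_1=z_2$. Thus $\sigma_H\ge1/11$.

For the upper bound we work in the half-plane $\Pi=\{z=\xi+i\eta\colon\eta>1\}$, whose hyperbolic density is $1/(2(\eta-1))$. For large $X>0$, let
\[
p(z)=\frac i{10}\left(\frac1{z-X}+\frac1{z+X}\right),
\]
and define $f=U+iV$ by
\[
U(z)=\Im\int_{2i}^z\zeta e^{p(\zeta)}\,d\zeta\,,\qquad V(z)=\Im\int_{2i}^ze^{p(\zeta)}\,d\zeta\,.
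\]
Then $f$ is harmonic and $J_f=\eta\,|e^p|^2>0$, so
\[
S_f=\frac3{8\eta^2}+p''+\frac{ip'}{2\eta}-\frac{(p')^2}2\,.
\]
Since $|p'|\le1/(5\eta^2)$ and $|p''|\le2/(5\eta^3)$,
\begin{equation}\label{eq-example}
4(\eta-1)^2|S_f|\le\frac32\left(1-\frac1\eta\right)^2\left(1+\frac2\eta\right)<\frac32\quad\text{in }\Pi\,.
\end{equation}

As $p(-\overline z)=\overline{p(z)}$, the function $U$ is odd and $V$ is even in $\xi$. In particular,
\[
U(X+i\eta)=\int_0^X\Im\{ze^{p(z)}\}\,d\xi\,.
\]
On the line $\eta=2$ we use $ze^p=z+zp+O(|z||p|^2)$. The first and third terms contribute $O(X)$ to the integral, while
\[
\Im\{zp\}=\frac1{10}\Re\left\{2+\frac X{z-X}-\frac X{z+X}\right\}.
\]
Hence $U(X+2i)=-\frac1{10}X\log X+O(X)$. Fix $X$ so large that this is negative. Since $U(X+i\eta)=X\eta+O(1)$ as $\eta\to\infty$, there is $\eta_0>2$ with $U(X+i\eta_0)=0$. Then $f(X+i\eta_0)=f(-X+i\eta_0)$.

Choose a disk that contains these two points and whose closure lies in $\Pi$. Its hyperbolic density exceeds that of $\Pi$, so by \eqref{eq-example} and compactness the Schwarzian norm of $f$ in this disk is less than $3/2$. Transferring $f$ to $\D$ and normalizing, we obtain a non-univalent mapping in some $\F_\l$ with $\l<3/2$. \qed

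\subsection{The harmonic Koebe function}
One motivation for \cite{CHM} was that the harmonic Koebe function has Schwarzian norm $19/2$. If no univalent harmonic mapping had a larger norm, Theorem~\ref{thm-B} would give the conjectured order $3$ for the class of univalent mappings. We close by noting that this hypothesis is false. Let $f=h+\overline g$ be defined by
\[
h-g=\frac z{(1-z)^2}\,,\qquad\w=z\,\frac{4-5z}{5-4z}\,.
\]
By the shear theorem of Clunie and Sheil-Small \cite{CSS}, a sense-preserving mapping is univalent whenever $h-g$ maps $\D$ conformally onto a domain convex in the horizontal direction. So $f$ is univalent. Here $h'=1+\frac{24}5z+\frac{312}{25}z^2+\cdots$, and therefore
\[
|S_f(0)|=|Sh(0)|=\frac{48}5>\frac{19}2\,.
\]
The example has $a_2=12/5$, so it does not contradict the conjecture on the order.

\end{document}
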